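\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vv}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\M}{\mathscr M}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Optimal Curvature Conditions for Intrinsic Ultracontractivity on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For increasing functions $k\le K$ with bounded growth on unit intervals, we determine exactly when the bounds $\Sec\lesssim-k$ and $\Ric\gtrsim-K$ force the heat semigroup of a Cartan-Hadamard manifold to be intrinsically ultracontractive. In dimension at least three the condition is $\int^\infty\sqrt K/k<\infty$, and the resulting heat kernel bound is attained. In dimension two the condition is strictly weaker. It comes from a necessary and sufficient criterion valid on every Cartan-Hadamard surface. We also find the exact condition for intrinsic hypercontractivity, and extend the upper bounds to diffusions with drift without any volume assumption.
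\end{abstract}

\noindent AMS subject classification: 58J35, 58J65, 60J60.

\noindent Keywords: Intrinsic ultracontractivity, Cartan-Hadamard manifold, super-Poincar\'e inequality, hyperbolic metric, warped product.

\section{Introduction}

Let $M$ be a complete, connected, non-compact Riemannian manifold of dimension $d\ge2$. For $V\in C^2(M)$ put $L=\Delta+\nabla V$ and $\mu=\e^{V}\mathrm dx$, and write $\mu(f)=\int f\dd\mu$. Let $P_t$ be the minimal diffusion semigroup of $L$, and $p_t$ its kernel with respect to $\mu$. Suppose that the bottom $\lambda_0$ of the spectrum of $-L$ is an eigenvalue, with positive unit eigenfunction $\varphi_0$. Then $\nu:=\varphi_0^2\mu$ is a probability measure, and
$$Q_tf:=\e^{\lambda_0t}\varphi_0^{-1}P_t(f\varphi_0)$$
is the $\nu$-symmetric semigroup of a recurrent diffusion $X_t$ with generator $\tilde L=L+2\nabla\log\varphi_0$. We write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p(\nu)$ to $L^q(\nu)$. Following Davies and Simon \cite{DS}, $P_t$ is \emph{intrinsically ultracontractive} if
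$$N(t):=\|Q_t\|_{1\to\infty}=\sup_{x,y\in M}\frac{\e^{\lambda_0t}p_t(x,y)}{\varphi_0(x)\varphi_0(y)}<\infty,\qquad t>0.$$
It is \emph{intrinsically hypercontractive} if $\|Q_t\|_{2\to4}=1$ for some $t>0$. The existence of $\varphi_0$ is understood as part of both properties.

Most of the literature concerns Dirichlet heat semigroups on domains. Ba\~nuelos and Davis \cite{BD} characterized intrinsic ultracontractivity for a class of planar domains bounded by graphs. Aikawa \cite{Ai} gave a sufficient integral condition in terms of capacitary width, which Aikawa, van den Berg and Masamune \cite{ABM} extended to domains in manifolds with Ricci curvature bounded below. On rotationally symmetric manifolds, the related semismall perturbation property was characterized by Murata \cite{M11}.

For general manifolds with unbounded curvature, the best results known to us are those of F.-Y. Wang \cite{W}. Let $\rho$ be the distance from a fixed point $o$. Suppose that $M$ is a Cartan-Hadamard manifold, $L=\Delta$, and $\Sec\le-k\circ\rho$, $\Ric\ge-K\circ\rho$ for large $\rho$. By \cite[Theorem 1.1]{W}, the condition
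\begin{equation}\label{W}
k^{-1}(R)\sqrt{K(4+2k^{-1}(R))}\le CR^\vv,\qquad R\gg1,
\end{equation}
gives $N(t)\le\exp[C(1+t^{-\vv/(1-\vv)})]$ if $\vv<1$, and intrinsic hypercontractivity if $\vv=1$. This is shown there to be sharp when $k$ and $K$ are multiples of the same power. Our purpose is to replace \eqref{W} by conditions that are necessary as well as sufficient, for a general pair $(k,K)$.

Throughout, $k\le K$ are nondecreasing functions from $[0,\infty)$ to $[1,\infty)$ with $k(\infty)=\infty$. The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such factors. Put
$$S(R):=\int_0^R\sqrt{K(r)}\dd r,\qquad T(R):=\int_R^\infty\frac{\sqrt{K(r)}}{k(r)}\dd r,\qquad \ell(r):=\log\frac{\e K(r)}{k(r)}.$$
Let $\M_d(k,K)$ be the class of $d$-dimensional Cartan-Hadamard manifolds on which, for some $c,C>0$,
\begin{equation}\label{curv}
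\Sec\le-c\,k\circ\rho,\qquad \Ric\ge-C\,K\circ\rho,\qquad\rho\gg1.
\end{equation}
In the first theorem we assume
\begin{equation}\label{reg}
\sup_{r\ge0}\Big\{\frac{k(r+1)}{k(r)}+\frac{K(r+1)}{K(r)}\Big\}<\infty,
\end{equation}
which allows all doubling functions and all exponentials $\e^{ar}$.

\begin{thm}\label{T1}
Let $L=\Delta$ and assume \eqref{reg}.
\begin{enumerate}
\item[$(1)$] Let $d\ge3$. Then $P_t$ is intrinsically ultracontractive on every $M\in\M_d(k,K)$ if and only if $T(1)<\infty$. In this case, for every $M\in\M_d(k,K)$ there is $C>0$ such that
\begin{equation}\label{up}
N(t)\le\e^{CS(R)}\qquad\text{whenever }R\ge1,\ t\ge CT(R),
\end{equation}
and for some $M\in\M_d(k,K)$ there is $c>0$ such that
\begin{equation}\label{low}
N(t)\ge c\,\e^{cS(R)}\qquad\text{whenever }R\ge1,\ 0<t<cT(R).
\end{equation}
\item[$(2)$] $P_t$ is intrinsically ultracontractive on every $M\in\M_2(k,K)$ if and only if
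\begin{equation}\label{two}
\lim_{R\to\infty}\frac{S(R)}{k(R)}=0\qquad\text{and}\qquad\int_1^\infty\frac{\sqrt{K(r)}}{k(r)\ell(r)}\dd r<\infty.
\end{equation}
\item[$(3)$] Let $d\ge2$. Then $P_t$ is intrinsically hypercontractive on every $M\in\M_d(k,K)$ if and only if $S/k$ is bounded.
\end{enumerate}
\end{thm}

\begin{rem}
(a) By Kronecker's lemma, $T(1)<\infty$ implies \eqref{two}. The converse fails by Example 1.1 below, so the answer does depend on the dimension.

(b) When $K$ is doubling, the sufficiency in (1) and (3) can also be deduced from the functional inequality in \cite[Theorem 1.1(1)]{W}. That inequality gives nothing for exponential curvature (Example 1.2), and it does not reach \eqref{two}. For necessity we construct manifolds which are not rotationally symmetric about $o$, and on which $-CK\circ\rho\le\Sec\le-k\circ\rho$ everywhere.
\end{rem}

We turn to operators with drift. For $m>0$ put $\Ric_{L,m}=\Ric-\mathrm{Hess}_V-m^{-1}\nabla V\otimes\nabla V$. In place of \eqref{curv} we consider
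\begin{gather}
\Ric_{L,m}\ge-CK\circ\rho,\label{BE}\\
\mu(f^2\,k\circ\rho)\le C\mu(|\nabla f|^2+f^2),\qquad f\in C_0^1(M).\label{H}
\end{gather}
The next result needs no pole, no volume assumption, and no growth restriction such as \eqref{reg}.

\begin{thm}\label{T2}
Assume that $K^{-1/2}$ is Lipschitz continuous and that \eqref{BE} and \eqref{H} hold. Then $L$ has discrete spectrum, and:
\begin{enumerate}
\item[$(1)$] If $T(1)<\infty$, then $P_t$ is intrinsically ultracontractive and \eqref{up} holds.
\item[$(2)$] If $S/k$ is bounded, then $P_t$ is intrinsically hypercontractive.
\end{enumerate}
Moreover, \eqref{H} holds if $L=\Delta$ and $M\in\M_d(k,K)$, and also if $o$ is a pole and $L\rho\ge c\sqrt{k\circ\rho}$ for $\rho\gg1$.
\end{thm}

\begin{rem}
Any $K$ may be replaced by $K^*(r)=(\inf_{s\ge0}\{s+K(r+s)^{-1/2}\})^{-2}$, which has the required Lipschitz property and satisfies $K(r)\le K^*(r)\le K(r+1)$. After this replacement, \eqref{W} with $R=2k(r)$ gives $S\le Ck^\vv$, and hence $T\le CS^{1-1/\vv}$ if $\vv<1$. So Theorem \ref{T2} contains the contractivity statements and heat kernel bounds of \cite[Theorems 1.1 and 1.2]{W}. It also removes the hypothesis $\sqrt{K(2+2\rho(x))}=o(\log^+\mu(B(x,1)))$ from the second of those theorems.
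\end{rem}

In dimension two we can decide the question for each individual manifold. Suppose that a surface $(M,g)$ is conformally equivalent to the unit disc, and write $g=w^2g_H$, where $g_H$ is the complete conformal metric of curvature $-1$. Let $\sigma$ be the $g_H$-distance from $o$. For a complete $g_H$-geodesic $\gamma$ through $o$, let $\sigma_\gamma$ be the $g_H$-distance from $\gamma$. Put
$$\eta_n:=\sup_{\{\sigma\ge n\}}w^2,\qquad\kappa_n:=\sup_\gamma\int_{\{\sigma\ge n\}}\frac{\mathrm d\mu}{\cosh^2\sigma_\gamma},\qquad n\ge0.$$

\begin{thm}\label{T3}
Let $M$ be any two-dimensional Cartan-Hadamard manifold and $L=\Delta$. Then $P_t$ is intrinsically ultracontractive if and only if $M$ is conformally equivalent to the disc and
$$\lim_{n\to\infty}n\eta_n=\lim_{n\to\infty}\kappa_n=0.$$
\end{thm}

Integrals like $\kappa_0$ are familiar from the study of lifetimes of conditioned Brownian motion in planar domains \cite{GMV}. The condition $\kappa_n\to0$ is a small perturbation property, and its necessity is an instance of a result of Murata \cite{M07}. For sufficiency we rely on an estimate of Frazier, Nazarov and Verbitsky \cite{FNV}.

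We end this section with two examples for $L=\Delta$, which are verified in Section 6.

\paragraph{Example 1.1.} Let $k(r)=r^a$ and $K(r)=r^b$ for large $r$, where $0<a\le b$.
\begin{enumerate}
\item[(1)] Intrinsic ultracontractivity holds throughout $\M_d(k,K)$ if and only if $b<2a-2$. Then $\log N(t)=O(t^{-(b+2)/(2a-b-2)})$ as $t\to0$, and this order is attained in every dimension. For intrinsic hypercontractivity the condition is $b\le2a-2$.
\item[(2)] Let $a>2$ and take instead $K(r)=r^{2a-2}(\log r)^{-2\theta}$, $\theta\in\R$. Then the condition for intrinsic ultracontractivity is $\theta>1$ if $d\ge3$, and $\theta>0$ if $d=2$.
\end{enumerate}

\paragraph{Example 1.2.} Let $k(r)=\e^{ar}$ and $K(r)=\e^{br}$, where $0<a\le b$. Then \eqref{W} fails for every $\vv\le1$. Nevertheless, intrinsic ultracontractivity holds throughout $\M_d(k,K)$ if and only if $b<2a$. Then $\log N(t)=O(t^{-b/(2a-b)})$ as $t\to0$, and this order is attained in every dimension. For intrinsic hypercontractivity the condition is $b\le2a$.

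\section{An intrinsic super-Poincar\'e inequality}

Since $k(\infty)=\infty$, \eqref{H} and Rellich's theorem show that the form domain of $L$ embeds compactly in $L^2(\mu)$. So the spectrum is discrete and $\varphi_0$ exists. In this section we prove an inequality of the type introduced in \cite{W02}. As in \cite[Theorem 2.1]{W}, we treat a large ball and its complement separately. The difference is that inside the ball we use only local estimates at the scale of the curvature.

\begin{thm}\label{T21}
Under the assumptions of Theorem \ref{T2} there are $C,R_0\ge1$ such that
$$\mu(f^2)\le\frac C{k(R)}\mu(|\nabla f|^2)+\e^{CS(R)}\mu(\varphi_0|f|)^2,\qquad R\ge R_0,\ f\in C_0^1(M).$$
\end{thm}

We use three standard facts: volume comparison \cite{BQ}, the local Poincar\'e inequality which follows from the same comparison \cite[Section 5.6]{SC}, and the local parabolic Harnack inequality \cite[Theorem 5.2]{Li} applied to $\e^{-\lambda_0t}\varphi_0$. If $\Ric_{L,m}\ge-s^{-2}$ on $B(x,10s)$, then, with $C_0$ depending only on $d$ and $m$,
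\begin{gather}
\mu(B(x,5s))\le C_0\,\mu(B(x,s/2)),\label{VD}\\
\int_{B(x,s)}f^2\dd\mu\le C_0s^2\int_{B(x,2s)}|\nabla f|^2\dd\mu+\frac{\mu(|f|1_{B(x,s)})^2}{\mu(B(x,s))},\label{PI}\\
\sup_{B(x,s)}\varphi_0\le C_0\inf_{B(x,s)}\varphi_0\qquad\text{if also }\lambda_0\le s^{-2}.\label{HI}
\end{gather}
Put $\delta=\vv K^{-1/2}$, with $\vv\in(0,1)$ so small that $\delta$ has Lipschitz constant at most $1/100$. Then $K\circ\rho\le2K(\rho(x))$ on $B(x,10\delta(\rho(x)))$. After decreasing $\vv$, \eqref{VD}--\eqref{HI} therefore hold for all $x\in M$ and $s\le\delta(\rho(x))$.

\begin{lem}\label{L22}
For $R\ge1$ and $x\in B(o,R)$,
$$\varphi_0(x)\ge\e^{-CS(R)},\qquad\mu(B(x,\delta(R)))\ge\e^{-CS(R)}.$$
\end{lem}

\begin{proof}
On a minimal geodesic from $o$ to $x$, let $x_j$ be the point at distance $r_j$ from $o$, where $r_0=0$ and $r_{j+1}=\min\{r_j+\delta(r_j)/2,\rho(x)\}$. Every step but the last increases $S$ by at least $\vv/2$, so $x$ is reached in at most $CS(R)$ steps. By \eqref{HI} and \eqref{VD}, each step decreases $\varphi_0(x_j)$ and $\mu(B(x_j,\delta(r_j)))$ by at most the factor $C_0$. This proves the first bound, and the second with radius $\delta(\rho(x))$. Since
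$$\log\frac{\delta(0)}{\delta(R)}\le\int_0^R\frac{\mathrm dr}{\delta(r)}=\frac{S(R)}\vv,$$
at most $CS(R)$ further applications of \eqref{VD} reduce the radius to $\delta(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
Let $s=\delta(R)$, so that $s^2\le1/k(R)$, and let $\{x_i\}$ be a maximal $s$-separated subset of $B(o,R)$. The balls $B(x_i,s)$ cover $B(o,R)$. By \eqref{VD}, the balls $B(x_i,2s)$ have overlap bounded independently of $R$. Summing \eqref{PI} and using Lemma \ref{L22}, we get
$$\mu(f^21_{B(o,R)})\le\frac C{k(R)}\mu(|\nabla f|^2)+\e^{CS(R)}\mu(\varphi_0|f|)^2.$$
By \eqref{H}, $\mu(f^21_{B(o,R)^c})\le Ck(R)^{-1}\mu(|\nabla f|^2+f^2)$. Add the two inequalities. For large $R$ the term $Ck(R)^{-1}\mu(f^2)$ is absorbed by the left side.
\end{proof}

In the opposite direction we shall use a standard test function bound. It rests on the ground state identity
\begin{equation}\label{GS}
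\mu(|\nabla(f\varphi_0)|^2)=\nu(|\nabla f|^2)+\lambda_0\nu(f^2).
\end{equation}

\begin{lem}\label{L23}
Assume only that $\varphi_0$ exists. Let $u\ne0$ be a Lipschitz function vanishing outside a bounded set $D$. Then
$$N(t)\ge\|Q_t\|_{2\to4}\ge\nu(D)^{-1/4}\exp\big[-t\mu(|\nabla u|^2)/\mu(u^2)\big].$$
\end{lem}

\begin{proof}
The first inequality holds because $\nu(M)=1$. Let $\mu(u^2)=1$ and $f=u/\varphi_0$. By \eqref{GS}, Jensen's inequality for the spectral measure of $f$, and H\"older's inequality,
\[\e^{-t\mu(|\nabla u|^2)}\le\nu(fQ_tf)\le\|f\|_{L^{4/3}(\nu)}\|Q_t\|_{2\to4}\le\nu(D)^{1/4}\|Q_t\|_{2\to4}.\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
a) By Theorem \ref{T21} and \eqref{GS}, there are $C_1,R_1\ge1$ such that
\begin{equation}\label{SP}
\nu(f^2)\le\frac{C_1}{k(R)}\nu(|\nabla f|^2)+\e^{C_1S(R)}\nu(|f|)^2,\qquad R\ge R_1.
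\end{equation}
We apply Nash's argument, as in \cite{W00}. Let $f\in L^2(\nu)$ with $\nu(|f|)=1$, and put $y(t)=\nu((Q_tf)^2)$. Define $R(v)$ by $v=2\e^{C_1S(R(v))}$. As long as $y\ge2\e^{C_1S(R_1)}$, \eqref{SP} applied to $Q_tf$ with $R=R(y)$ gives $-y'\ge y\,k(R(y))/C_1$. Hence, if $R\ge R_1$ and $y(t)>2\e^{C_1S(R)}$, then
$$t\le C_1\int_{y(t)}^\infty\frac{\mathrm dv}{v\,k(R(v))}<C_1^2T(R).$$
Thus $N(2t)\le\|Q_t\|_{1\to2}^2\le2\e^{C_1S(R)}$ for $t\ge C_1^2T(R)$. Enlarging the constant to cover $1\le R\le R_1$, we obtain \eqref{up}. Since $T(R)\to0$, (1) follows.

b) If $S\le Ck$, then \eqref{SP} gives
$$\nu(f^2)\le r\nu(|\nabla f|^2)+\e^{C(1+1/r)}\nu(|f|)^2,\qquad r>0.$$
We conclude as in \cite{W}. This inequality implies a defective log-Sobolev inequality \cite[Corollary 1.1]{W00}. The defect can be removed because $\tilde L$ has a spectral gap \cite{Ro}, and Gross's theorem \cite{G} gives (2).

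c) For a locally Lipschitz vector field $Y$, expanding $\mu(|\nabla f+fY|^2)\ge0$ yields
\begin{equation}\label{VF}
\mu(|\nabla f|^2)\ge\mu\big((\mathrm{div}_\mu Y-|Y|^2)f^2\big).
\end{equation}
We take $Y=\frac12\xi(\rho)\nabla\rho$, with $\xi\ge0$ vanishing near $0$ and $L\rho\ge\xi(\rho)$ where $\xi(\rho)>0$. Then $\mathrm{div}_\mu Y-|Y|^2\ge(\frac12\xi'+\frac14\xi^2)(\rho)$.

If $M\in\M_d(k,K)$, then $\Sec\le-\tilde k\circ\rho$ on $M$, where $\tilde k=ck1_{[r_0,\infty)}$ for some $r_0>0$. Let $\xi'+\xi^2=\tilde k$ and $\xi(0)=0$. Hessian comparison gives $\Delta\rho\ge\xi(\rho)$. Also $\xi^2\le\tilde k$, because $\tilde k$ is nondecreasing. So $\frac12\xi'+\frac14\xi^2\ge\tilde k/4$, and \eqref{H} follows.

If $o$ is a pole and $L\rho\ge c\sqrt{k\circ\rho}$ for $\rho\ge r_0$, we obtain \eqref{H} by letting nondecreasing Lipschitz functions $\xi$ increase almost everywhere to $c\sqrt k\,1_{[r_0,\infty)}$.
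\end{proof}

We collect some facts for the proof of Theorem \ref{T3}. On a Cartan-Hadamard manifold of any dimension, $p_t\le Ct^{-d/2}$ by the isoperimetric inequality of \cite{Cr}. So if $\varphi_0$ exists, then it is bounded and
\begin{equation}\label{UC}
|Q_tf|\le C_t\,\varphi_0^{-1}\|f\|_{L^2(\nu)}.
\end{equation}
Moreover $\lambda_0>0$, since otherwise $\varphi_0$ would be constant while $\mu(M)=\infty$. Thus $\varphi_0$ is a nonconstant positive superharmonic function, and for $d=2$ the surface is conformally the unit disc.

Identify $M$ with the disc, with $o=0$, and put $h(z)=1-|z|^2\asymp\e^{-\sigma(z)}$. By conformal invariance the Green function of $M$ is
$$G(z,z')=\frac1{4\pi}\log\Big(1+\frac{h(z)h(z')}{|z-z'|^2}\Big).$$
Comparing $\varphi_0$ with $G(o,\cdot)$ on $\{|z|>1/2\}$, we get
\begin{equation}\label{phih}
\varphi_0\ge ch.
\end{equation}
If $\gamma$ has endpoints $\pm\xi$, then $\zeta=x+iy=\log\frac{\xi+z}{\xi-z}$ maps the disc onto the strip $\{|y|<\pi/2\}$, and
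\begin{equation}\label{strip}
g_H=\frac{\mathrm dx^2+\mathrm dy^2}{\cos^2y},\qquad\frac1{\cosh\sigma_\gamma}=\cos y=\frac{h(z)}{|\xi-z||\xi+z|}.
\end{equation}
In particular,
\begin{equation}\label{kap}
\kappa_n\asymp\sup_{|\xi|=1}\int_{\{\sigma\ge n\}}\frac{h(z)^2}{|\xi-z|^2}\,\mu(\mathrm dz).
\end{equation}
The Dirichlet integral is conformally invariant, and the hyperbolic plane has spectral bottom $1/4$. Hence
\begin{equation}\label{gap}
\mu(f^21_{\{\sigma\ge n\}})\le4\eta_n\,\mu(|\nabla f|^2),\qquad f\in C_0^1(M).
\end{equation}

\begin{lem}\label{L31}
If $\eta_n$ and $\kappa_n$ are finite, there are a number $\Lambda_n\ge1/(8\eta_n)$ and a continuous function $\psi_n$, smooth on $\{\sigma>n\}$, such that
$$\Delta\psi_n\le-\Lambda_n\psi_n\ \text{ on }\{\sigma>n\},\qquad h\le\psi_n\le h\exp[C\Lambda_n(\kappa_n+\eta_n)].$$
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
We use the following result, \cite[Theorem 3.1]{FNV}. Let $\mathcal K$ be a symmetric kernel with values in $(0,\infty]$ on a space with a $\sigma$-finite measure $\omega$, and suppose that $1/\mathcal K$ satisfies the triangle inequality up to a constant factor. If $\mathcal Tf=\int\mathcal K(\cdot,z')f(z')\,\omega(\mathrm dz')$ has norm less than $1$ on $L^2(\omega)$, then $\sum_{j\ge0}\mathcal T^j1\le\e^{C\mathcal T1}$, where $C$ depends only on that factor and that norm.

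Take $\mathcal K(z,z')=G(z,z')/(h(z)h(z'))$. With $D$ the hyperbolic distance,
$$\mathcal K(z,z')\asymp\frac{\log(\e+1/D(z,z'))}{|1-\bar zz'|^2},\qquad|1-\bar zz'|\asymp|z-z'|+h(z)+h(z').$$
The required inequality for $z,z'$ and an intermediate point $z''$ is immediate if $D(z,z'')\ge1$ and $D(z'',z')\ge1$. Otherwise we may assume $D(z,z'')\le\min\{1,D(z'',z')\}$. Then $D(z,z')\le2D(z'',z')$ and $|z-z''|+h(z)\le Ch(z'')$, so that $\mathcal K(z'',z')\le C\mathcal K(z,z')$.

Let $\omega=\Lambda_nh^21_{\{\sigma\ge n\}}\mu$. Then $\mathcal T$ is unitarily equivalent to $\Lambda_n1_{\{\sigma\ge n\}}G1_{\{\sigma\ge n\}}$ on $L^2(\{\sigma\ge n\},\mu)$, whose norm is at most $4\eta_n\Lambda_n$ by \eqref{gap}. Choose $\Lambda_n$ so that $\|\mathcal T\|=1/2$. Then $\Lambda_n\ge1/(8\eta_n)$.

Write $z=|z|\xi$ with $|\xi|=1$, so that $|\xi-z'|\le2|1-\bar zz'|$. By \eqref{kap}, the region $\{D(z,\cdot)\ge1\}$ contributes at most $C\Lambda_n\kappa_n$ to $\mathcal T1(z)$. On its complement $h(z')\asymp h(z)$, and the contribution is at most $C\Lambda_n\eta_n$. So $\psi_n=h\sum_{j\ge0}\mathcal T^j1$ has the stated bounds. Finally $\psi_n=h+\Lambda_nG(1_{\{\sigma\ge n\}}\psi_n)$ and $\Delta h\le0$, which gives the other assertions.
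\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
a) \emph{Sufficiency.} By \eqref{gap} the spectrum is discrete, so $\varphi_0$ exists. Let $\tau_n=\inf\{t\ge0:\sigma(X_t)\le n\}$, which is finite by recurrence. For large $n$, the function $v=\psi_n/\varphi_0$ satisfies $\tilde Lv\le-(\Lambda_n-\lambda_0)v$ on $\{\sigma>n\}$. It is at least $c\e^{-n}$ on $\{\sigma=n\}$, and by \eqref{phih} it is at most $C\exp[C\Lambda_n(\kappa_n+\eta_n)]$ everywhere. Optional stopping and Chebyshev's inequality give
$$\sup_z\mathbb P_z(\tau_n>t)\le C\exp\big[n+C\Lambda_n(\kappa_n+\eta_n)-(\Lambda_n-\lambda_0)t\big].$$
Now $\kappa_n+\eta_n\to0$ and $\Lambda_n/n\to\infty$. So for each $t>0$,
$$\sup_z\mathbb P_z(\tau_n>t)\le C_t\e^{-3n},\qquad n\ge1.$$
Next, $Q_s\varphi_0^{-1}\le\e^{\lambda_0s}\varphi_0^{-1}$. By the strong Markov property and \eqref{phih},
$$\mathbb E_z[\varphi_0(X_t)^{-1};\tau_n\le t]\le C_t\e^n.$$
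The events $\{\tau_1\le t\}$ and $\{\tau_{n+1}\le t<\tau_n\}$, $n\ge1$, partition the path space. Applying the Cauchy-Schwarz inequality on each, we find
$$\sup_zQ_t(\varphi_0^{-1/2})(z)\le C_t\sum_{n\ge0}\e^{(n+1)/2}\e^{-3n/2}<\infty.$$
By \eqref{UC}, $|Q_tf|\le(Q_tf^2)^{1/2}\le C_t\varphi_0^{-1/2}\|f\|_{L^4(\nu)}$. Therefore $\|Q_{2t}\|_{4\to\infty}<\infty$. By duality and interpolation, $\|Q_{2t}\|_{p\to q}<\infty$ whenever $1\le p\le4$ and $1/p-1/q=1/4$. Four such steps give $N(8t)<\infty$.

b) \emph{Necessity.} We have seen that $M$ is the disc and $\lambda_0>0$. Since $Q_t$ has a bounded kernel, it is compact, and its kernel tends to $1$ uniformly as $t\to\infty$. Hence $G(o,\cdot)=\int_0^\infty p_t(o,\cdot)\dd t\ge c\varphi_0$. Together with \eqref{phih} this gives $\varphi_0\asymp h$. As $z\to\xi$, $4\pi G(z,z')/h(z)\to h(z')/|\xi-z'|^2$. By \eqref{kap} and Fatou's lemma, for every $\vv>0$,
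\begin{align*}
\kappa_n&\le C\sup_z\frac{G(\varphi_01_{\{\sigma\ge n\}})(z)}{\varphi_0(z)}=C\sup_z\int_0^\infty\e^{-\lambda_0t}Q_t1_{\{\sigma\ge n\}}(z)\dd t\\
&\le C\big(\vv+\lambda_0^{-1}N(\vv)\nu(\sigma\ge n)\big).
\end{align*}
So $\kappa_0<\infty$ and $\kappa_n\to0$.

Let $B_1,B_2$ be the hyperbolic balls of radii $1,2$ about a point $z$. Taking $\gamma$ through $z$ shows that $\mu(B_2)\le C\kappa_0$, whence $\nu(B_2)\le C\e^{-2\sigma(z)}$. In a disc coordinate centred at $z$, the density of $\mu$ is subharmonic because the curvature is nonpositive. Thus $w(z)^2\le C\mu(B_1)$. Apply Lemma \ref{L23} to $u=\min\{1,(2-D(z,\cdot))^+\}$, whose Dirichlet integral is an absolute constant. We obtain
$$N(t)\ge c\exp\big[\tfrac12\sigma(z)-Ct\,w(z)^{-2}\big].$$
Hence $\limsup_{\sigma\to\infty}\sigma w^2\le2Ct$ for every $t>0$, and so $n\eta_n\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1}: sufficiency}

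From now on $L=\Delta$ and \eqref{reg} holds. Extend $\log k$ and $\log K$ to $\R$ by their values at $0$, and convolve both with the same smooth, compactly supported probability density. This changes $k,K,S,T,\ell$ only by bounded factors. So in this section and the next we assume that $\log k$ and $\log K$ are smooth, with bounded first and second derivatives.

Then $K^{-1/2}$ is Lipschitz, and Theorem \ref{T2} gives \eqref{up} and the sufficiency in (1) and (3). For (2) we need a version of Hall's lemma on harmonic measure. Its proof follows the classical one (see \cite[Chapter 12]{Du}).

\begin{lem}\label{L41}
Let $\Omega=\{x+iy:x>0,\ |y|<b\}$ with $1\le b\le2$. Let $E\subset\Omega$ be a compact set whose projection $E'$ on the $x$-axis lies in $[\frac12,1]$ and has measure at least $\frac14$. If $q\ge0$ is continuous and superharmonic on $\Omega$, and $q\ge1$ on $E$, then
$$q(x+iy)\ge c\,(b-|y|),\qquad1\le x\le2,$$
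with an absolute constant $c$.
\end{lem}

\begin{proof}
For $u\in E'$ let $\zeta_u$ be the highest point of $E$ with real part $u$, and put $\tau_u=b-|\mathrm{Im}\,\zeta_u|$. With $G_\Omega$ the Green function of $\Omega$, let
$$U(\zeta)=\int_{E'}G_\Omega(\zeta,\zeta_u)\frac{\mathrm du}{\tau_u}.$$
The map $\zeta\mapsto\sinh(\pi\zeta/2b)$ takes $\Omega$ onto the right half-plane, and shows that $G_\Omega(x+iy,\zeta_u)\ge c(b-|y|)\tau_u$ for $1\le x\le2$. So $U\ge c(b-|y|)$ there.

For an upper bound, compare $\Omega$ with the half-plane bounded by the horizontal side nearest to $\zeta_u$. If $v=b\mp y$ is the distance from $\zeta=x+iy$ to that side, then
\begin{align*}
\frac{4\pi G_\Omega(\zeta,\zeta_u)}{\tau_u}&\le\frac1{\tau_u}\log\Big(1+\frac{4v\tau_u}{(x-u)^2+(v-\tau_u)^2}\Big)\\
&\le\frac{4v}{(x-u)^2+v^2/4}+\frac2v\log\Big(1+\frac{2v^2}{(x-u)^2}\Big).
\end{align*}
The two terms cover the cases $\tau_u\le v/2$ and $\tau_u\ge v/2$. Their integrals over $u\in\R$ are finite and independent of $v$, so $U\le C$. Finally, $U$ is harmonic off $E$ and tends to $0$ at $\partial\Omega$ and at infinity. The minimum principle on $\Omega\setminus E$ gives $Cq\ge U$.
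\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T1}(2)]
Let $M\in\M_2(k,K)$ and assume \eqref{two}. By Theorem \ref{T2}, $\varphi_0$ exists, so $M$ is conformally the disc. We check the two conditions of Theorem \ref{T3}.

a) We first show that
\begin{equation}\label{w}
c\,(K\circ\rho)^{-1/2}\le w\le C\,(k\circ\rho)^{-1/2}.
\end{equation}
The positive harmonic function $P=h/|1-z|^2$ satisfies $|\nabla\log P|=1/w$. So the Cheng-Yau gradient estimate \cite{CY} on unit balls, with \eqref{reg}, gives the lower bound.

By the Ahlfors-Schwarz lemma \cite{Ah}, if $\Sec\le-a<0$ on the hyperbolic unit ball about $z$, then $w(z)\le C/\sqrt a$. Since $\Sec\le-c$ outside a compact set, $w$ is bounded. Hence $\rho\ge\rho(z)-C$ on that ball. A second application of the lemma, with \eqref{reg}, gives the upper bound.

Integrating $1/w$ along a geodesic of $M$ from $o$ gives $\sigma\le CS(\rho)$. Thus $\sigma w^2\le C(S/k)(\rho)$, and $n\eta_n\to0$.

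b) Fix $\gamma$ and use the coordinates \eqref{strip}, in which $\cosh^{-2}\sigma_\gamma\dd\mu=w^2\dd x\dd y$. For integers $j\ge0$ let $r_j$ be the minimum of $\rho$ on $\{x\ge j\}$. We claim that, uniformly in $j$ and $\gamma$,
\begin{equation}\label{claim}
I_j:=\iint_{j+1\le x\le j+2}w^2\dd x\dd y\le C\int_{r_j}^{r_{j+1}}\frac{\sqrt K}{k\ell}\dd r.
\end{equation}
Let $k_j,K_j,\ell_j$ be the values of $k,K,\ell$ at $r_j$, and put $a=S(r_{j+1})-S(r_j)$. Take a shortest geodesic of $M$ from $o$ to $\{x\ge j+1\}$, and let $\Gamma$ be its arc after the last visit to $\{x=j\}$. On $\Gamma$, the function $\rho$ is an arclength parameter with values in $[r_j,r_{j+1}]$. Estimating the length of $\Gamma$ in both metrics, we get
\begin{equation}\label{len}
1\le\int_\Gamma\frac{|\mathrm d\zeta|}{\cos y}\le C_1a,\qquad\int_\Gamma\frac{w\,|\mathrm d\zeta|}{\cos y}\le\frac a{\sqrt{K_j}}.
\end{equation}
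By \eqref{reg}, the last integral in \eqref{claim} is at least $ca/(k_j\ell_j)$ if $r_{j+1}\le r_j+1$. Otherwise it is at least $c\sqrt{K_j}/(k_j\ell_j)\ge c/k_j$. On the other hand, $I_j\le C/k_j$ by \eqref{w}. So \eqref{claim} holds if $a\ge\ell_j/(16C_1)$.

Assume now that $a<\ell_j/(16C_1)$. Since $C_1a\ge1$, we have $\ell_j\ge16$, and it is enough to prove $I_j\le C/(k_j\ell_j)$. Put $b=\pi/2-1/\ell_j$ and
$$q=\log\frac{C_2\ell_j\cos y}{\sqrt{k_j}\,w}.$$
This function is superharmonic because the curvature is nonpositive. By \eqref{w}, it is nonnegative on $\Omega=\{x>j,\ |y|<b\}$ if $C_2$ is large. Let $E$ be the compact set of points of $\Gamma$ at which
$$j+\tfrac12\le x\le j+1,\qquad\frac1{\cos y}\le8C_1a,\qquad\frac w{\cos y}\le\frac{8a}{\sqrt{K_j}}.$$
By \eqref{len}, each of the last two conditions fails on a part of $\Gamma$ of Euclidean length at most $1/8$. So the projection of $E$ has measure at least $1/4$. On $E$ we have $\cos y\ge2/\ell_j$, so $E\subset\Omega$. For $C_2$ large we also have $q\ge\frac12\log(K_j/k_j)\ge\ell_j/4$ on $E$.

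Lemma \ref{L41} now gives $q\ge c\ell_j\tau$ for $j+1\le x\le j+2$ and $\tau:=b-|y|>0$. Consequently
$$k_jw^2=C_2^2\ell_j^2\e^{-2q}\cos^2y\le C(1+\ell_j\tau)^2\e^{-c\ell_j\tau}.$$
The integral of the right side in $y$ is at most $C/\ell_j$. The remaining range $|y|\ge b$ has length $2/\ell_j$, and there $k_jw^2\le C$. This proves \eqref{claim}.

c) For every integer $J\ge0$, \eqref{claim} gives
$$\iint_{x\ge0,\ \sigma\ge n}w^2\dd x\dd y\le\pi(J+1)\eta_n+C\int_{r_J}^\infty\frac{\sqrt K}{k\ell}\dd r.$$
Since $|x|\le\sigma\le CS(\rho)$, we have $r_J\to\infty$ uniformly in $\gamma$. The half $\{x\le0\}$ is treated by reversing $\gamma$. Letting $n\to\infty$ and then $J\to\infty$, we obtain $\kappa_n\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1}: necessity}

In each dimension we construct one manifold which serves for all the assertions. Its curvature is of order $-K$ along a geodesic axis, which makes $\varphi_0$ decay at rate $\sqrt K$. Around the axis lies a thin shell where the curvature is only of order $-k$, and along which the diffusion travels slowly.

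Let $M=\R\times\R^{d-1}$ with $o$ the origin. Let $x$ be the first coordinate and $r$ the Euclidean norm of the second, and write $\br x=\sqrt{1+x^2}$. Subscripts $x,r$ denote derivatives. For a large parameter $A\ge1$ put
\begin{gather*}
\alpha=A\sqrt{K(\br x)},\qquad\beta=A\sqrt{k(\br x)},\qquad s=AS(\br x),\\
b=A\sqrt{k(\br x+\br r-1)},\qquad H=\int_0^rb\dd r,\qquad v=b\tanh H.
\end{gather*}
Then $|s_x|\le\alpha$, $|s_{xx}|\le C\alpha$ and $H\ge\beta r\ge r$.

For $d\ge3$ we take a second parameter $m\ge1$ and define
\begin{gather*}
f_0=\sqrt{1+\alpha^2r^2},\qquad v_0=\frac{m\alpha^2r}{f_0^2\sqrt{1+m^2\beta^2r^2}},\qquad\phi=\int_0^r(v_0+v)\dd r,\\
f=f_0\cosh H,\qquad g=f^2\mathrm dx^2+\mathrm dr^2+r^2\e^{2\phi}g_{\mathbb S^{d-2}}.
\end{gather*}
For $d=2$ we put $\Lambda=\alpha/\beta$ and $W=\ell(\br x)=1+2\log\Lambda$, and define
$$f_0=1+W\log\Big(1+\frac{\cosh(\alpha r)-1}W\Big),\qquad f=f_0\cosh H,\qquad g=f^2\mathrm dx^2+\mathrm dr^2.$$
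The functions $f,\phi$ are smooth and even in $r$, and $\phi=0$ at $r=0$. So $g$ is smooth. It dominates the Euclidean metric and is therefore complete. We write $p_0=(\log f_0)_r$ and $p=(\log f)_r=p_0+v$, and define the shells
$$\Sigma_n=\{1/n\le\beta r\le n\},\qquad n\ge1.$$

\begin{lem}\label{L51}
If $A$ is large enough (depending on $m$ when $d\ge3$), then:
\begin{enumerate}
\item[$(1)$] $-CK\circ\rho\le\Sec\le-k\circ\rho$ on $M$ for some $C$. In particular $M\in\M_d(k,K)$.
\item[$(2)$] $|\Sec|\le C(n)\beta^2$ on $\Sigma_n$, where $C(n)$ does not depend on $m$ or $A$.
\item[$(3)$] $\nu(\e^{\vv(s+r)})<\infty$ for some $\vv>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In steps a)--c) no constant depends on $A$, and dependence on $m$ is shown by a subscript.

a) \emph{The profile for $d=2$.} Fix $x$, and write $f_0=F(\varrho)$ with $\varrho=\alpha r$. Put $u=(\cosh\varrho-1)/W$. Then
$$F'=\frac{\sinh\varrho}{1+u},\qquad0<F''=\frac{(W-1)\cosh\varrho+1}{W(1+u)^2}\le\frac{\cosh\varrho}{(1+u)^2}.$$
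We have $\cosh\varrho/(1+u)\le1+Wu/(1+u)\le F$ and $W(1+u)\ge\cosh\varrho$. Therefore
\begin{equation}\label{F}
0\le F'\le\min\{F,W\},\qquad0<F''\le\min\{F,W^2/\cosh\varrho\}.
\end{equation}
Let $\varrho_0\le\log(2+2W)$ be the point where $u=1$. For $\varrho\le\varrho_0$ we have $F\ge\frac12\cosh\varrho$. For $\varrho\ge\varrho_0$ we have $u\ge\e^{\varrho-\varrho_0}$, and so $F\ge cW(1+\varrho-\varrho_0)$. Since $H\ge\varrho/\Lambda$,
\begin{equation}\label{width}
\int_0^\infty\frac\alpha f\dd r\le C+\frac CW\int_0^\infty\frac{\e^{-\varrho/\Lambda}}{1+\varrho}\dd\varrho\le C.
\end{equation}
The same lower bound, together with $1\le F\le1+W\varrho$, gives
\begin{equation}\label{size}
f_0\asymp W\Lambda\quad\text{on }\Sigma_n,
\end{equation}
with constants depending on $n$.

b) \emph{The $(x,r)$-plane.} Its curvature is $-f_{rr}/f$, where
$$\frac{f_{rr}}f=\frac{(f_0)_{rr}}{f_0}+2p_0v+v_r+v^2,\qquad v_r+v^2=b^2+b_r\tanh H\in[b^2,Cb^2].$$
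In every dimension, $0\le p_0\le\alpha$ and $0\le(f_0)_{rr}\le\alpha^2f_0$. Hence $b^2\le f_{rr}/f\le C(\alpha^2+b^2)$.

On $\Sigma_n$ we have $r\le n$, so $b\le C(n)\beta$ and $H\le C(n)$. There we also have $p_0^2+(f_0)_{rr}/f_0\le C(n)\beta^2$. Indeed, for $d\ge3$ both terms are at most $r^{-2}$. For $d=2$ use \eqref{F}, \eqref{size} and $\Lambda^2W^2\le C(n)\cosh(\Lambda/n)$. Thus $f_{rr}/f\le C(n)\beta^2$ on $\Sigma_n$.

c) \emph{The other planes, for $d\ge3$.} Put $J=r\e^\phi$ and $q=J_r/J=1/r+\phi_r$. In the orthonormal frame $\partial_r,f^{-1}\partial_x$ of the $(x,r)$-plane, the matrix of $\mathrm{Hess}_J/J$ has entries
\begin{gather*}
a_{11}=\phi_{rr}+\frac{2\phi_r}r+\phi_r^2,\qquad a_{12}=\frac{\phi_{rx}+(q-p)\phi_x}f,\\
a_{22}=pq+\frac{\phi_{xx}+\phi_x^2-\phi_x(\log f)_x}{f^2}.
\end{gather*}
By the warped product formulas \cite{BO}, the eigenvalues of the curvature operator are the negatives of the following numbers: $f_{rr}/f$, the eigenvalues of this matrix, and, if $d\ge4$,
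$$a_{33}=\frac{|\nabla J|^2-1}{J^2}=\frac{2\phi_r}r+\phi_r^2+\frac{1-\e^{-2\phi}}{r^2}+\frac{\phi_x^2}{f^2}.$$
It suffices to bound these numbers.

We begin with the terms free of $x$-derivatives. Directly from the definitions,
$$-2v_0\le r(v_0)_r\le v_0,\qquad\phi_r\le mp,\qquad p\le\min\{q,\ \alpha+b,\ r(\alpha^2+b^2)\}.$$
Also $v/r+v^2\ge cb^2$. This is clear if $H\ge1$. If $H\le1$, then $r\le1$, so $b\le C\beta$, while $v\ge b\beta r/2$. It follows that
$$a_{11}\ge b^2,\qquad pq\ge\max\{p^2,cb^2\},\qquad a_{33}\ge cb^2,$$
and that $a_{11}$, $pq$ and $a_{33}-\phi_x^2/f^2$ are at most $C_m(\alpha^2+b^2)$. On $\Sigma_n$ these three quantities are at most $C(n)\beta^2$, because $v_0\le1/(\beta r^2)$ for every $m$.

For the other terms, call a function $u\ge0$ \emph{tame} if $|u_x|+|u_{xx}|\le Cu$. The functions $\alpha,\beta,b$ are tame. Tameness is preserved by sums, products, real powers, integration in $r$, and $u\mapsto\tanh u$. So $f_0,\phi_r,\phi$ and $\log f=\int_0^rp\dd r$ are tame. Moreover $\phi\le m\log f$, and $\log f\le f-1\le rfp$ by convexity of $f$. Since $|q-p|\le1/r+(m+1)p$, we obtain
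$$|a_{12}|\le C_mp,\qquad|a_{22}-pq|+\phi_x^2/f^2\le C_m.$$
Recall that $b\ge\beta\ge A$. For large $A$ it follows that $\frac12pq\le a_{22}\le2pq$ and $a_{12}^2\le\frac14a_{11}a_{22}$. So the matrix lies between $\frac12$ and $\frac32$ times its diagonal part. Together with b), this proves (2), and shows that in every dimension
$$-C_m(\alpha^2+b^2)\le\Sec\le-cb^2.$$

d) Since $f\ge\cosh r$, the function $|x|+\log\cosh r$ is $1$-Lipschitz. Since also $f=1$ on the axis,
$$|x|+r-1\le\rho\le|x|+r.$$
By \eqref{reg}, $b^2\asymp A^2k\circ\rho$ and $\alpha^2\le CA^2K\circ\rho$. This proves (1) for large $A$.

e) For (3) we first prove
\begin{equation}\label{Hardy}
\mu(\alpha^2f^{-2}u^2)\le C\mu(|\nabla u|^2),\qquad u\in C_0^1(M).
\end{equation}
For $d\ge3$, use \eqref{VF} with $Y=\frac12p_0\partial_r$. Here $(p_0)_r=\alpha^2f_0^{-2}-2p_0^2$ and $p_0^2\le p_0/r=\alpha^2f_0^{-2}$, so
$$\mathrm{div}\,Y-|Y|^2\ge\tfrac12\big((p_0)_r+p_0^2+p_0/r\big)-\tfrac14p_0^2\ge\tfrac14\alpha^2f_0^{-2}.$$
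For $d=2$, parametrize each line $\{x=\mathrm{const}\}$ by $\int\mathrm dr/f$. By \eqref{width} it becomes an interval of length at most $C/\alpha$. The Dirichlet Poincar\'e inequality on this interval, integrated in $x$, gives \eqref{Hardy}.

Now we use Agmon's method \cite{Ag}. Let $u=\e^{\vv\min\{s+r,n\}}\varphi_0$. By \eqref{GS},
$$\mu(|\nabla u|^2)\le\lambda_0\mu(u^2)+\vv^2\mu\big((1+\alpha^2f^{-2})u^2\big).$$
For small $\vv$, \eqref{Hardy} and \eqref{H} then give $\mu(u^2k\circ\rho)\le C'\mu(u^2)$, with $C'$ independent of $n$. So at least half of $\mu(u^2)$ comes from the bounded set $\{k\circ\rho\le2C'\}$. Letting $n\to\infty$ proves (3).
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T1}]
We use the manifolds just constructed.

a) \emph{The conditions on $S/k$.} Let $z(x)$ be a point with coordinates $(x,3/\beta(x))$. Since $g$ dominates the Euclidean metric, $B(z(x),1/\beta(x))\subset\Sigma_5$ for large $A$. By Lemma \ref{L51}(2) and \eqref{VD}, a tent function of radius $c/\beta(x)$ about $z(x)$ has Rayleigh quotient at most $C\beta(x)^2$. By Lemma \ref{L51}(3) and \eqref{reg}, its support has $\nu$-measure at most $C\e^{-cS(x)}$ for $x\ge1$. So Lemma \ref{L23} gives
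\begin{equation}\label{test}
N(t)\ge\|Q_t\|_{2\to4}\ge c\exp[cS(R)-Ctk(R)],\qquad R\ge1,\ t>0.
\end{equation}
If $\|Q_t\|_{2\to4}<\infty$ for some $t$, it follows that $S/k$ is bounded. If this holds for all $t$, then $S/k\to0$. This proves the necessity in (3), and that of the first condition in \eqref{two}.

b) \emph{A barrier for $d\ge3$.} The curve $x\mapsto z(x)$, taken in a fixed direction of $\R^{d-1}$, has speed at most $C\alpha/\beta$. For large $|x|$, \eqref{HI} applies to balls of radius $c/\beta$ centred on it. These two constants, and $C_0$, are independent of the parameters $m$ and $A$. Chaining the balls, and using $|s_x|\ge\alpha/2$ for $|x|\ge1$, we get
$$\varphi_0(z(x))\ge c'\e^{-\theta_0s(x)},\qquad x\in\R.$$
Here $c'$ may depend on $m$ and $A$, but $\theta_0>0$ does not. We may therefore fix
$$\theta=\theta_0+1,\qquad a=5\theta^2,\qquad m=2(a+2).$$
Every point of $\Sigma_m$ is joined to such a curve by a bounded number of Harnack balls in $\Sigma_{2m}$, placed along a radial segment. Hence
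\begin{equation}\label{shell}
\varphi_0\ge c\,\e^{-\theta_0s}\quad\text{on }\Sigma_m.
\end{equation}

Put $\psi=\e^{-\theta s}f_0^{-a}$. On functions of $(x,r)$,
$$\Delta=\partial_r^2+(p+(d-2)q)\partial_r+f^{-2}\big[\partial_x^2+((d-2)\phi_x-(\log f)_x)\partial_x\big].$$
The $r$-derivatives contribute at most $a(a+2)p_0^2-a\alpha^2f_0^{-2}-ap_0\phi_r$ to $\Delta\psi/\psi$. For large $A$, tameness gives
\begin{gather*}
|(\log\psi)_x|\le2\theta\alpha,\qquad|(\log\psi)_{xx}|\le C_m\alpha,\\
|\phi_x|+|(\log f)_x|\le C_m\log f\le C_m(\log(1+\alpha)+2H).
\end{gather*}
Since $f=f_0\cosh H$, the $x$-derivatives contribute at most
$$f_0^{-2}\big(4\theta^2\alpha^2+C_m\alpha\log(1+\alpha)\big).$$
We now fix $A$ so large that this is at most $a\alpha^2f_0^{-2}$. Then
$$\frac{\Delta\psi}\psi\le ap_0\Big(\frac m2p_0-v_0-v\Big).$$
If $\beta r\le1/m$, then $v_0\ge mp_0/2$. If $\beta r\ge m$, then $v\ge\beta/2\ge m/(2r)\ge mp_0/2$. In between, $p_0\le m\beta$. Therefore
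\begin{equation}\label{barrier}
\Delta\psi\le Ck(\br x)1_{\Sigma_m}\psi.
\end{equation}

c) \emph{Proof of \eqref{low} and of the necessity in (1).} By \eqref{shell} we may choose a constant $C_1$ such that $U:=C_1+\log(\varphi_0/\psi)$ satisfies $U\ge s\ge S(\br x)$ on $\Sigma_m$. In particular $\sup U=\infty$. Since $\varphi_0$ is bounded and $\log\alpha\le Cs$, we also have $U\le C(1+s+r)$. So Lemma \ref{L51}(3) gives
\begin{equation}\label{tail}
\nu(U>y)\le C\e^{-cy},\qquad y\ge0.
\end{equation}
Put $\hat k=k\circ S^{-1}$. From $\tilde L\e^{-U}=(\lambda_0+\Delta\psi/\psi)\e^{-U}$ and \eqref{barrier} we get
$$\tilde LU-|\nabla U|^2\ge-C_2\hat k(U)\quad\text{on }\{U\ge0\}.$$
The derivative of $\log\hat k$ tends to $0$ at infinity. Let $R$ be so large that it is at most $1/2$ on $[S(R)-1,\infty)$, and let $t<T(R)/(2C_2)$. Choose $R'>R$ with $\int_R^{R'}\sqrt K/k\dd r\ge2C_2t$. Take a smooth integrable function $\chi:\R\to[0,1]$ with
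$$\chi=0\text{ on }(-\infty,S(R)-1],\qquad\chi=1\text{ on }[S(R),S(R')],\qquad\chi'\ge-\chi/2.$$
Let $\Phi$ be the primitive of $\chi/\hat k$ vanishing on $(-\infty,S(R)-1]$. Then $2C_2t\le\Phi(\infty)<\infty$ and $\Phi''\ge-\Phi'$. Hence
$$\tilde L\Phi(U)\ge\Phi'(U)(\tilde LU-|\nabla U|^2)\ge-C_2\quad\text{on }M.$$
Since $\Phi$ is bounded and $X_t$ does not explode, It\^o's formula gives $Q_t\Phi(U)\ge\Phi(U)-C_2t$. Taking suprema,
$$\tfrac12\Phi(\infty)\le\sup Q_t\Phi(U)\le N(t)\,\nu(\Phi(U))\le N(t)\,\Phi(\infty)\,\nu(U>S(R)-1).$$
By \eqref{tail}, this proves \eqref{low} for large $R$. For bounded $R$ it follows from $N(t)\ge1$. The argument did not use $T(1)<\infty$. If $T(1)=\infty$, we let $R\to\infty$ and find that $N(t)=\infty$ for every $t>0$.

d) \emph{The integral condition for $d=2$.} By Theorem \ref{T3}, it is enough to show that
\begin{equation}\label{goal}
\kappa_0\ge c\int_\R\frac\alpha{\beta^2W}\dd x,
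\end{equation}
since this integral converges if and only if the one in \eqref{two} does. Reflection in the axis is an isometry of $g$, hence of $g_H$. So the axis is a $g_H$-geodesic $\gamma$ through $o$. By \eqref{strip}, $\vartheta:=1/\cosh\sigma_\gamma$ is positive and superharmonic, and equals $1$ on the axis. We bound it from below on $\Omega=\{0<\beta r<5\}$ by means of
$$Z(x,r)=\int_r^{5/\beta}\frac\alpha f\dd r,$$
which is bounded by \eqref{width}.

On $\Omega$ we have $\alpha r\le5\Lambda$. So $u=(\cosh(\alpha r)-1)/W$ satisfies $|\partial_x^iu|\le C\Lambda^iu$ for $i=1,2$. Since $u/(1+u)\le\log(1+u)$, it follows that $|\partial_x^if|\le C\Lambda^if$. Also $p\le C\alpha$ on $\Omega$, and the first two derivatives of $5/\beta$ are $O(1/\beta)$. Differentiating the integral and using \eqref{width}, we get $|\partial_x^iZ|\le C\Lambda^i$ for $i=1,2$. None of these constants depends on $A$. As $fZ_r=-\alpha$,
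$$f^2\e^{-Z}\Delta\e^Z=\alpha^2+Z_x^2+Z_{xx}-Z_x\frac{f_x}f\ge\alpha^2(1-C\beta^{-2})\ge0$$
for large $A$. Thus, for small $c$, the function $\omega=(c(\e^Z-1)-\vartheta)^+$ is bounded and subharmonic on $\Omega$, and vanishes on $\partial\Omega$.

The cutoffs $\chi_n=\min\{1,(2-s/n)^+\}$ have compact support in $\overline\Omega$. By \eqref{width} and $|s_x|\le\alpha$, they satisfy $\int_\Omega|\nabla\chi_n|^2\dd\mu\le C/n$. Caccioppoli's inequality gives
$$\int_\Omega\chi_n^2|\nabla\omega|^2\dd\mu\le4\int_\Omega\omega^2|\nabla\chi_n|^2\dd\mu\to0.$$
So $\omega=0$, and $\vartheta\ge cZ$ on $\Omega$.

By \eqref{size}, $f\asymp W\Lambda$ on $\Sigma_5$. Hence $\vartheta\ge c/W$ on $\{1\le\beta r\le2\}$, and
$$\kappa_0\ge\int_\R\int_{1/\beta}^{2/\beta}\vartheta^2f\dd r\dd x\ge c\int_\R\frac1{W^2}\cdot\frac{W\Lambda}\beta\dd x.$$
This is \eqref{goal}, and Theorem \ref{T1} is proved.
\end{proof}

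\section{Proofs of Examples 1.1 and 1.2}

\begin{proof}[Proof of Example 1.1]
In (1) we have $S(R)\asymp R^{1+b/2}$. So $S/k$ is bounded exactly when $b\le2a-2$, while $T(1)<\infty$ and \eqref{two} are each equivalent to $b<2a-2$. In the latter case $T(R)\asymp S(R)/k(R)\asymp R^{1+b/2-a}$. Take for $R$ a large multiple of $t^{-2/(2a-b-2)}$ in Theorem \ref{T2}(1), and a small multiple in \eqref{test}. This gives the upper bound on $\log N(t)$, and shows that its order is attained.

In (2) we have, for large $r$,
$$\frac{S(r)}{k(r)}\asymp(\log r)^{-\theta},\qquad\frac{\sqrt{K(r)}}{k(r)}=\frac1{r(\log r)^\theta},\qquad\ell(r)\asymp\log r.$$
Thus $T(1)<\infty$ if and only if $\theta>1$, whereas \eqref{two} holds if and only if $\theta>0$.
\end{proof}

\begin{proof}[Proof of Example 1.2]
The left side of \eqref{W} is of order $R^{b/a}\log R$, and $b\ge a$. So \eqref{W} fails for $\vv\le1$. Next, $S(R)\asymp\e^{bR/2}$, and the two thresholds follow from Theorem \ref{T1}. If $b<2a$, then $T(R)\asymp S(R)/k(R)\asymp\e^{-(2a-b)R/2}$. The order of $\log N(t)$ follows as before from Theorem \ref{T2}(1) and \eqref{test}.
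\end{proof}

\end{document}
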